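\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{center}
{\Large\bf A short proof of the boundary classification for\\[1mm]
the seed bank and the two island diffusion}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give an elementary proof of the boundary classification for the
\emph{Wright-Fisher diffusion with seed bank} and the \emph{two island diffusion}, due to
Blath, Buzzoni, Gonz\'alez Casanova and Wilke Berenguer \cite{BBGW17}. Both implications
are read off from the action of the generator on a fractional power $x^p$, using only
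It\^o's formula and bounded convergence. The critical and degenerate cases need no separate
treatment, and in the accessible case we also obtain a bound on the tail of the hitting time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Whether an allele can disappear from a population in spite of recurrent mutation is an old
question in population genetics, going back to Wright \cite{W31}. For the one-dimensional
\emph{Wright-Fisher diffusion} it is answered by Feller's boundary test. If the population
exchanges individuals with a second island \cite{W31,KZH08} or with a \emph{seed bank}
\cite{BGKW16}, the frequency process has two coordinates, and this test no longer applies
directly.

For these two models the question was settled in \cite[Theorem 3.1]{BBGW17}; see also the
survey \cite{BK20}. The proof given there has two separate ingredients. Inaccessibility is
obtained from \emph{McKean's argument} \cite[Proposition 4.3]{MPS11}, which rests on the
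convergence of local martingales on stochastic intervals and remains the tool of choice in
recent work such as \cite{GM26}. Accessibility is imported from the theory of
\emph{polynomial diffusions} \cite[Theorem 5.7(iii)]{FL16}, where it is derived by a time
change and a comparison with a squared Bessel process. For a related multilocus model,
Etheridge and Lemaire \cite{EL11} instead combine a pathwise comparison theorem with Feller's
classification.

The proof below needs none of these results. Write $X$ and $Y$ for the two frequencies, and
let $0<p<1$. When mutation is strong, the drift of $X^p$ is bounded below by a constant
multiple of $-p$, and letting $p\downarrow0$ shows that $X$ stays positive. When mutation
is weak and $p$ is small, $t+X(t)^p+Y(t)$ is a supermartingale near the origin until $X$
vanishes. Markov's inequality then shows that $X$ does vanish with positive probability.

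The underlying method of Lyapunov functions is classical, see Khasminskii \cite{Kh12} and
Friedman \cite[Chapters 9 and 11]{Fr75}, and so is the use of powers as test functions. The
closest work in this direction that we know of is that of Bayraktar and Xing \cite{BX26},
who use powers and logarithms of the distance to a smooth boundary for diffusions that are
elliptic in the interior (the seed bank diffusion is not), and the extinction criteria of
Li, Yang and Zhou \cite{LYZ19} and Xiong, Yang and Zhou \cite{XYZ26}. The last paper uses
two-dimensional positive powers for extinction, and negative powers or logarithms for
non-extinction. Our contribution is the arrangement of the argument. One bounded function
$x^p$ serves for both implications, and adding $t+y$ to it removes the need for a separate
estimate on how long the process stays near the origin.

Section \ref{ssn:model} recalls the models. Section \ref{sec:moments} contains the one
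computation we need and a stopped form of Dynkin's formula. The classification is stated
and proved in Section \ref{sec:boundary}.

\subsection{The model(s)}
\label{ssn:model}

Throughout, we fix constants $u_1,u_2,u_1',u_2',\alpha,\alpha'\geq0$ and $c,c'>0$, and put
\begin{align*}
 b(x,y)&:=-u_1x+u_2(1-x)+c(y-x),\\
 b'(x,y)&:=-u_1'y+u_2'(1-y)+c'(x-y).
\end{align*}

\begin{defn}[Seed bank and two island diffusion]
Given independent standard Brownian motions $B$ and $B'$, we denote by $Z=(X,Y)$ the
continuous $[0,1]^2$-valued solution of
\begin{equation}\label{eq:system}
\begin{aligned}
 \dd X(t)&=b(Z(t))\,\dd t+\alpha\sqrt{X(t)(1-X(t))}\,\dd B(t),\\
 \dd Y(t)&=b'(Z(t))\,\dd t+\alpha'\sqrt{Y(t)(1-Y(t))}\,\dd B'(t),
\end{aligned}
\end{equation}
with a possibly random initial value $Z(0)$. The choice $\alpha=1$, $\alpha'=0$ gives the
\emph{seed bank diffusion}, and $\alpha,\alpha'>0$ gives the \emph{two island diffusion}.
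\end{defn}

Here $X$ and $Y$ are the frequencies of one allele in the two subpopulations. The constants
$u_i,u_i'$ are mutation rates, $c,c'$ are migration rates, and $\alpha,\alpha'$ measure
the strength of random genetic drift. For existence and uniqueness see
\cite[Theorem 3.2]{SS80}; our arguments apply to any solution. The generator acts by
\[
 Af=b\,\frac{\partial f}{\partial x}+b'\,\frac{\partial f}{\partial y}
 +\frac{\alpha^2}{2}x(1-x)\frac{\partial^2f}{\partial x^2}
 +\frac{(\alpha')^2}{2}y(1-y)\frac{\partial^2f}{\partial y^2}.
\]

\section{Fractional moments}
\label{sec:moments}

Let $\kappa:=u_1+u_2+c$, so that $b(x,y)=u_2+cy-\kappa x$. For $0<p<1$ and $x>0$,
differentiating twice gives
\begin{equation}\label{eq:power}
 A\,x^p=p\,x^{p-1}q_p(x,y),\qquad
 q_p(x,y):=u_2-\frac{\alpha^2}{2}(1-p)(1-x)+cy-\kappa x.
\end{equation}
Since $x^p$ is not differentiable at $0$, we use it only up to the time
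\[
 \tau:=\inf\{t\geq0\mid X(t)=0\}.
\]
The following standard form of Dynkin's formula allows this.

\begin{lemma}\label{lem:dynkin}
Let $f$ be continuous on $[0,\infty)\times\R$ and $C^2$ on $(0,\infty)\times\R$. Let
$T\leq\tau$ be a bounded stopping time and $\gamma\in\R$. If $Af(Z(t))\leq\gamma$ for all
$t<T$, then
\[
 \E[f(Z(T))]\leq\E[f(Z(0))]+\gamma\,\E[T].
\]
\end{lemma}

\begin{proof}
Put $T_n:=T\wedge\inf\{t\geq0\mid X(t)\leq1/n\}$. For $t<T_n$ the process lies in
$[1/n,1]\times[0,1]$, where the derivatives of $f$ are bounded. The stochastic integrals
in It\^o's formula, stopped at $T_n$, therefore have mean zero, and
\[
 \E[f(Z(T_n))]-\E[f(Z(0))]=\E\int_0^{T_n}Af(Z(t))\,\dd t\leq\gamma\,\E[T_n].
\]
As $X$ is continuous and $T\leq\tau$, we have $T_n\uparrow T$. Bounded convergence gives
the claim.
\end{proof}

\section{Boundary classification}
\label{sec:boundary}

We call $i\in\{0,1\}$ \emph{inaccessible for $X$} if
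\[
 \P\{X(t)=i\text{ for some }t\geq0\}=0
\]
for every initial distribution concentrated on $(0,1)^2$, and likewise for $Y$. This is
the property expressed in \cite{BBGW17} by saying that the coordinate, started from the
interior, never hits $i$.

\begin{thm}[{\cite[Theorem 3.1]{BBGW17}}]\label{thm:boundary}
For all $u_1,u_2,u_1',u_2',\alpha,\alpha'\geq0$ and $c,c'>0$, the solution of
\eqref{eq:system} has the following properties.
\begin{enumerate}
 \item $0$ is inaccessible for $X$ if and only if $2u_2\geq\alpha^2$.
 \item $1$ is inaccessible for $X$ if and only if $2u_1\geq\alpha^2$.
 \item $0$ is inaccessible for $Y$ if and only if $2u_2'\geq(\alpha')^2$.
 \item $1$ is inaccessible for $Y$ if and only if $2u_1'\geq(\alpha')^2$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:quantitative}
The proof of `only if' gives a quantitative statement. Let $2u_2<\alpha^2$ and
$0<p<1-2u_2/\alpha^2$. Then there is a $\delta>0$ such that, for every initial
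distribution on $[0,1]^2$,
\begin{equation}\label{eq:tail}
 \P\{\tau>s\}\leq\frac{\E[X(0)^p+Y(0)]}{s}\qquad\text{for }0<s\leq\delta.
\end{equation}
Consequently, for any $s>0$, if $\Vert Z(0)\Vert<\varepsilon$ almost surely, then
\[
 \P\{\tau\leq s\}\geq1-\frac{\varepsilon^p+\varepsilon}{s\wedge\delta}.
\]
The right-hand side is positive for small $\varepsilon$, which is the refinement stated in
\cite[Remark 3.2]{BBGW17}, and it tends to $1$ as $\varepsilon\downarrow0$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
The process $(1-X,1-Y)$ solves \eqref{eq:system}, driven by $-B$ and $-B'$, with the
indices $1$ and $2$ of the mutation rates exchanged. The process $(Y,X)$ solves it with
primed and unprimed quantities exchanged. It is therefore enough to prove (i).

\medskip\noindent
\textbf{Part 1 ``$\Rightarrow$'':} Suppose that $2u_2<\alpha^2$. Fix
$0<p<1-2u_2/\alpha^2$, so that $q_p(0,0)<0$, and let
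\[
 V(x,y):=x^p+y.
\]
By \eqref{eq:power}, $AV=p\,x^{p-1}q_p+b'$. Since $q_p$ is continuous, $b'$ is bounded and
$p<1$, this tends to $-\infty$ as $(x,y)\to(0,0)$ with $x>0$. Hence there is a $\delta>0$
such that $AV\leq-1$ at all points of $(0,1]\times[0,1]$ where $V<\delta$.

For $0<s\leq\delta$, define
\[
 \rho:=\inf\{t\geq0\mid t+V(Z(t))\geq s\},\qquad T:=\rho\wedge\tau,
\]
and note that $\rho\leq s$. For $t<T$ we have $X(t)>0$ and $V(Z(t))<\delta$, so Lemma
\ref{lem:dynkin} applies with $f=V$ and $\gamma=-1$. The random variable $T+V(Z(T))$ is
non-negative, and it is at least $s$ on $\{\tau>s\}$, because there $T=\rho$. Thus
\[
 s\,\P\{\tau>s\}\leq\E[T+V(Z(T))]\leq\E[V(Z(0))],
\]
which is \eqref{eq:tail}. Starting from any $(x,y)\in(0,1)^2$ with $x^p+y<s$, we get
$\P\{\tau\leq s\}>0$. So $0$ is not inaccessible for $X$.

\medskip\noindent
\textbf{Part 2 ``$\Leftarrow$'':} Suppose that $2u_2\geq\alpha^2$ and that $X(0)>0$ almost
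surely. For every $0<p<1$ we have $q_p(x,y)\geq-\kappa x$ on $[0,1]^2$, so
\eqref{eq:power} gives $A\,x^p\geq-p\kappa x^p\geq-p\kappa$ for $x>0$. Fix $s>0$. The
random variable $X(s\wedge\tau)^p$ is at most $1$ and vanishes on $\{\tau\leq s\}$. Lemma
\ref{lem:dynkin} with $f=-x^p$, $\gamma=p\kappa$ and $T=s\wedge\tau$ therefore yields
\[
 \P\{\tau>s\}\geq\E[X(s\wedge\tau)^p]\geq\E[X(0)^p]-p\kappa s.
\]
As $p\downarrow0$, the right-hand side tends to $1$ by bounded convergence. Since $s$ was
arbitrary, $\tau=\infty$ almost surely.
\end{proof}

\begin{rem}[Multiple seed banks]
The equation for $Y$ entered the proof of (i) only through the boundedness of its
coefficients. Suppose that $c(Y-X)$ in the drift of $X$ is replaced by
$\sum_{j=1}^kc_j(Y_j-X)$ with $c_j>0$, for $k$ seed banks as in \cite[Remark 1.3]{BBGW17}.
In \eqref{eq:power}, $cy$ then becomes $\sum_jc_jy_j$ and $\kappa$ becomes
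$u_1+u_2+\sum_jc_j$. With $V=x^p+\sum_jy_j$, the same proof shows that (i) and (ii) remain
true.
\end{rem}

\begin{rem}[Dependence on the starting point]
If $2u_2<\alpha^2$, the boundary need not be reached from \emph{every} interior point.
Take $\alpha=u_2'=c=c'=1$ and $\alpha'=u_1=u_2=u_1'=0$. Then $\dd Y=(1-2Y+X)\,\dd t$, so
$Y(0)\geq1/2$ forces $Y(t)\geq1/2$ for all $t$. Along such a path
$q_p(Z(t))\geq-\kappa X(t)$, and the argument of Part 2 shows that $X$ never hits $0$ if
$X(0)>0$.
\end{rem}

\end{document}
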